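# Affine and definable quotients of Nash manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aizenbud, Carmeli, Gourevitch and Radzivilovski proved that the quotient of a Nash manifold by a closed submersive equivalence relation is an abstract Nash manifold. We determine when it is affine. A Nash manifold of dimension $q$ is affine if and only if it has $q$ independent Nash meromorphic functions. It follows that a quotient of an affine Nash manifold is affine whenever the classes are connected, the relation is proper, or the classes are the orbits of a free proper Nash action. We also extend the quotient theorem to o-minimal structures, with the optimal number of slices, and show that it fails for non-closed relations.

## 1. Introduction

A *Nash manifold* is a Hausdorff analytic manifold with a finite semialgebraic atlas. It is *affine* if it is Nash diffeomorphic to a Nash submanifold of some $\mathbb R^n$. Manifolds have pure dimension.

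An equivalence relation $R\subset X\times X$ is *submersive* if it is a submanifold (Nash or definable, according to context) and the projection $R\to X$ is a submersion. We write $\pi:X\to X/R$ for the quotient map and $q$ for the codimension of the classes.

### Previous results

The main theorem of [ACGR] says that if $X$ is a Nash manifold and $R$ is closed and submersive, then $X/R$ is a Nash manifold and $\pi$ is a Nash submersion. See [OW] for a recent application. The étale case follows from the methods of [BBT], also in o-minimal structures. The authors of [ACGR] ask whether closedness can be dropped if non-Hausdorff quotients are allowed, and whether their theorem holds in o-minimal structures.

Their theorem gives only an abstract quotient, whereas the global theory of Nash functions [BCR] concerns affine manifolds. The difference matters. Take
$$X=(-\tfrac14,\tfrac54),\qquad x\sim x+1. \tag{1}$$
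An invariant Nash function extends to a periodic algebraic function on $\mathbb R$, so it is constant. Thus $X/R$ is the classical non-affine circle (cf. [CH]).

Affineness is known for special quotients, such as homogeneous spaces of almost linear Nash groups [Su, Proposition 1.2]; see also [FS] on affine Nash groups. The best general criterion I know is Shiota's [Sh, III.1.7]: a Nash manifold is affine if and only if, at every point, globally defined Nash functions provide local coordinates.

### New results

A *Nash meromorphic function* is a real-analytic meromorphic function which, in Nash local coordinates, is algebraic over the field of rational functions. Poles and points of indeterminacy are allowed. A tuple of such functions is *independent* if it is algebraically independent over $\mathbb R$ on each connected component.

**Theorem A.** *A Nash manifold of dimension $q$ is affine if and only if it carries $q$ independent Nash meromorphic functions.*

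So in Shiota's criterion, meromorphic functions and one point in each component suffice. The complex analogue is false, since Moishezon manifolds need not be projective.

**Theorem B.** *Let $X$ be an affine Nash manifold and $R$ a closed submersive equivalence relation. Then $X/R$ is affine if and only if $X$ carries $q$ independent $R$-invariant Nash meromorphic functions. This holds in each of the following cases:*

1. *The classes over a dense open subset of $X/R$ are connected.*
2. *$\pi$ is proper, for example when $X$ is compact.*
3. *$\pi$ is topologically locally trivial, for example when $R$ is the orbit relation of a free proper Nash action of a Nash group.*

*In these cases the classes are therefore exactly the nonempty fibres of a single Nash map $X\to\mathbb R^N$ that is a submersion onto a Nash submanifold.*

Example (1), whose classes have at most two points, shows that some hypothesis is needed.

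The next two theorems address the questions of [ACGR]. Definable manifolds are Hausdorff and have finite definable atlases.

**Theorem C.** *Fix an o-minimal expansion of the real field and $k\in\{1,2,\dots,\infty,\omega\}$. Let $R$ be a closed submersive definable $C^k$ equivalence relation on a definable $C^k$ manifold $X$. Assume one of the following:*

* *(i) The structure has $C^k$ cell decomposition. This is automatic for finite $k$.*
* *(ii) $k\in\{\infty,\omega\}$ and $X$ is a closed submanifold of $\mathbb R^n$.*

*Then the quotient $X/R$ exists among definable $C^k$ manifolds, $\pi$ is a submersion, and $R=X\times_{X/R}X$. Moreover, $X/R$ is covered by $q+1$ charts, over each of which $\pi$ has a definable $C^k$ section. The number $q+1$ is optimal for every $q$.*

Charts need not be connected. For $k=\infty,\omega$, I do not settle the case in which both (i) and (ii) fail.

Call a submersive Nash equivalence relation *regular* if the possibly non-Hausdorff manifold $X/R$ has a finite Nash atlas for which $\pi$ is a Nash submersion.

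**Theorem D.** *Let $R$ be a submersive equivalence relation on a Nash manifold $X$, not necessarily closed.*

1. *$R$ is regular if and only if $X$ has a finite open semialgebraic cover on each member of which $R$ is closed.*
2. *If $q\le1$, then $R$ is regular.*
3. *For every $q\ge2$ there is an étale Nash equivalence relation on $\mathbb R^q$, with classes of at most two points, that has no coequalizer in the category of possibly non-Hausdorff Nash manifolds.*

## 2. Tools

Besides standard o-minimal geometry [vdD] and basic facts about algebraic stacks, we use the following results.

**(F1)** [Bo, 5.9.5] The quotient of a $C^k$ manifold by a submersive equivalence relation is a possibly non-Hausdorff $C^k$ manifold, and $\pi$ is a submersion. The quotient is Hausdorff exactly when the relation is closed.

**(F2)** [Sh, §III.1] Every Nash manifold is semialgebraically $C^1$-diffeomorphic to an affine Nash manifold. In particular, it has semialgebraic $C^1$ partitions of unity.

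**(F3)** [Sh, II.1.5, II.1.7, II.4.1] Give the semialgebraic $C^1$ maps between affine Nash manifolds the semialgebraic Whitney $C^1$ topology. Then composition on the left with a fixed such map is continuous, the diffeomorphisms form an open set, and the Nash maps are dense.

**(F4)** [HR, Corollary 1.5] Let $\mathcal Y$ be a noetherian algebraic stack with quasi-affine diagonal, and $A$ a noetherian $I$-adically complete ring. Then $\mathcal Y(A)\to\varprojlim\mathcal Y(A/I^m)$ is an equivalence.

**(F5)** [Po] A regular noetherian $\mathbb R$-algebra is a filtered colimit of smooth $\mathbb R$-algebras.

The following lemma holds in any o-minimal expansion of the real field. Part (b) is essentially the étale case from [BBT].

**Lemma 1.** *Let $D\subset\mathbb R^n$ be locally closed and definable. Let $\phi:D\to Y$ be a local homeomorphism to a Hausdorff space, with $\{(u,u'):\phi(u)=\phi(u')\}$ definable.*

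*(a) If $S\subset D$ is definable and $\phi|_S$ is a topological embedding, then $\phi$ is injective on a definable open neighbourhood of $S$.*

*(b) $D$ is a finite union of definable open sets on which $\phi$ is injective.*

*Proof.* (a) Let $c\in S$, and let $Q$ be an open neighbourhood of $c$ on which $\phi$ is injective. Choose an open $Y'\ni\phi(c)$ with $Y'\cap\phi(S)\subset\phi(S\cap Q)$. Then $Q\cap\phi^{-1}(Y')$ misses $\phi^{-1}\phi(S)\setminus S$. So the closure of this last definable set misses $S$. After removing it from $D$, we may assume $\phi^{-1}\phi(S)=S$.

The function $\rho(u)=|u|+1/\operatorname{dist}(u,\overline D\setminus D)$ is continuous, definable and proper on $D$. Here the second term is omitted if $D$ is closed. Put
$$E=\{(u,u')\in D^2: u\ne u',\ \phi(u)=\phi(u'),\ \rho(u')\le\rho(u)\}.$$
This set is closed in $D^2$, because $Y$ is Hausdorff and $\phi$ is locally injective. The inequality on $\rho$ makes $\mathrm{pr}_1:E\to D$ proper. Hence $\mathrm{pr}_1(E)$ is closed, and it misses $S$. Of any two distinct points with the same image, at least one lies in $\mathrm{pr}_1(E)$. So $D\setminus\mathrm{pr}_1(E)$ is the required neighbourhood.

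(b) The fibres of $\phi$ form a definable family of discrete sets, so their sizes are bounded. Ordering each fibre lexicographically splits $D$ into finitely many definable sets on which $\phi$ is injective.

Let $A$ be such a set, of dimension $j$. Let $B$ be the definable set of $a\in A$ such that $(\phi|_A)^{-1}$ is discontinuous at $\phi(a)$. Suppose $Q\subset D$ is definable and open, and $\phi|_Q$ is injective. Then
$$(\phi|_A)^{-1}\circ\phi:\ Q\cap\phi^{-1}\phi(A)\to A$$
is a definable injection. Its domain has dimension at most $j$, so its discontinuity set has dimension less than $j$. That set contains $B\cap Q$. Countably many such $Q$ cover $D$, so $\dim B<j$.

On $A\setminus B$ the map $\phi$ is an embedding. Apply (a) to $A\setminus B$, and induction on dimension to $B$. ∎

## 3. Proof of Theorem A

If $Y$ is affine, then on each component $q$ of the ambient coordinates are independent.

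For the converse, we use the meromorphic functions to construct an algebraic stack. From the stack we obtain a Nash map from an affine Nash manifold onto $Y$ that has a $C^1$ section. We then approximate the section.

### 3.1. Algebraic models

Let $U$ be an affine Nash manifold of dimension $q$. A *model* of $U$ is a finitely generated $\mathbb R$-algebra $A$ of Nash functions on $U$ such that $V=\operatorname{Spec}A$ is smooth of pure dimension $q$ and evaluation $U\to V(\mathbb R)$ is an open Nash embedding. The next lemma uses the normalization argument of Artin and Mazur [AM].

**Lemma 2.** *Given finitely many Nash functions and finitely many Nash meromorphic functions on $U$, there is a model that contains the former and whose total ring of fractions contains the latter.*

*Proof.* Treating the components separately, assume that $U\subset\mathbb R^n$ is connected. Let $A'$ be generated by the coordinates and the given Nash functions. Let $L$ be the field generated by $A'$ and the given meromorphic functions. It is finite over $\operatorname{Frac}A'$ and has transcendence degree $q$. The integral closure $A''$ of $A'$ in $L$ is finitely generated, with fraction field $L$.

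Elements of $A''$ are analytic, because rings of convergent power series are integrally closed. They are semialgebraic, being continuous roots of monic polynomials with semialgebraic coefficients. So they are Nash functions, and evaluation $U\to(\operatorname{Spec}A'')(\mathbb R)$ is a Nash embedding.

At a point of $U$, the completed local ring of $A''$ is a normal domain of dimension $q$. It surjects onto the completed local ring $\mathbb R[[y_1,\dots,y_q]]$ of $U$, so the two are isomorphic. Thus $U$ lies in the smooth locus of $\operatorname{Spec}A''$ and is open in its real points.

Let $g$ be the sum of the squares of generators of the ideal of the singular locus. Then $g>0$ on $U$, and $A''[1/g]$ is the required model. ∎

### 3.2. Two lemmas on stacks

**Lemma 3.** *Let $V$ be a smooth affine $\mathbb R$-scheme of pure dimension $q$. Let $f:V\dashrightarrow\mathbb A^q$ be a rational map, dominant on each component. There are a smooth algebraic stack $\mathcal Y$ of finite type over $\mathbb R$, with quasi-affine diagonal, and an étale morphism $j:V\to\mathcal Y$ with the following property. If $a,b:T\to V$ are étale morphisms of finite type and $fa=fb$ as rational maps, then $ja\cong jb$.*

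*Proof.* Choose a dense open $V^\circ\subset V$ on which $f$ is defined and étale. Let $\Gamma$ be the reduced closure of $G^\circ=V^\circ\times_{\mathbb A^q}V^\circ$ in $V\times V$. Let $\overline G$ be its normalization, which has pure dimension $q$. Let $G\subset\overline G$ be the open set where both projections to $V$ are étale. The composites of the two projections with $f$ agree as rational maps.

We claim that any pair $(a,b)$ as in the statement lifts uniquely to $G$. On a dense open subset of $T$ it defines an étale map to $G^\circ$. So it maps $T$ to $\Gamma$, and each component of $T$ dominates a component of $\Gamma$. Since $T$ is normal, the map lifts uniquely to $\overline G$.

Extend scalars to $\mathbb C$, and let $t$ be a closed point of $T$ with image $g\in\overline G$. The composite
$$\widehat{\mathcal O}_{V,a(t)}\to\widehat{\mathcal O}_{\overline G,g}\to\widehat{\mathcal O}_{T,t}$$
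is an isomorphism, so the second arrow is surjective. Its source is a domain of dimension $q$, by normality, and its target has dimension $q$. Hence both arrows are isomorphisms. The same holds for $b$, so $g\in G$. This proves the claim.

Applying the claim to $T=V$, $G$ and $G\times_VG$ gives a unit, an inverse and a composition on $G\rightrightarrows V$. Uniqueness gives the groupoid axioms. Put $\mathcal Y=[V/G]$. The morphism $G\to V\times V$ is an open immersion followed by a finite morphism, so the diagonal of $\mathcal Y$ is quasi-affine. Finally, the lift $T\to G=V\times_{\mathcal Y}V$ gives an isomorphism $ja\cong jb$. ∎

The next lemma adapts the method used in [AHHR] to construct affine étale neighbourhoods.

**Lemma 4.** *Let $\mathcal Y$ be a smooth algebraic stack of finite type over $\mathbb R$ with quasi-affine diagonal, and let $\mathcal C$ be any $\mathbb R$-algebra. Every morphism $\operatorname{Spec}\mathcal C\to\mathcal Y$ factors, up to isomorphism, through a smooth affine $\mathbb R$-scheme.*

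*Proof.* Since $\mathcal Y$ is locally of finite presentation, the morphism is defined over a finitely generated subalgebra of $\mathcal C$. So we may assume $\mathcal C=P/I$, with $P$ a polynomial ring in finitely many variables.

As $\mathcal Y$ is smooth, the morphism extends successively to all $\operatorname{Spec}P/I^m$. By (F4) it extends to $\operatorname{Spec}\widehat P$, where $\widehat P$ is the $I$-adic completion. This ring is regular and noetherian, so by (F5) it is a filtered colimit of smooth $\mathbb R$-algebras. Using finite presentation again, $\operatorname{Spec}\widehat P\to\mathcal Y$ factors through the spectrum of one of them. ∎

### 3.3. Gluing

Let $f=(f_1,\dots,f_q)$ be independent Nash meromorphic functions on $Y$. They remain independent on open subsets, by the identity principle. By induction on the number of charts, we may assume $Y=U_1\cup U_2$, where $U_1,U_2$ are open, semialgebraic and affine. We may also assume that $Y$ is connected and that $U_0=U_1\cap U_2$ is nonempty.

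**Step 1: the stack.** By Lemma 2, choose models $A_1,A_2$ of $U_1,U_2$ on which $f$ is rational. Choose a model $A_0$ of $U_0$ containing the restrictions of $A_1$ and $A_2$. Write $V_i=\operatorname{Spec}A_i$, and regard $U_i$ as an open subset of $V_i(\mathbb R)$.

For $i=1,2$, restriction defines a morphism $a_i:V_0\to V_i$ extending the inclusion $U_0\subset U_i$. It is étale at the points of $U_0$. After inverting a sum of squares in $A_0$, as in Lemma 2, both $a_i$ are étale everywhere. By construction $fa_1=fa_2$.

Apply Lemma 3 to $V_1\sqcup V_2$. We obtain étale morphisms $j_i:V_i\to\mathcal Y$ and an isomorphism $\alpha:j_1a_1\cong j_2a_2$. Put $j_0=j_1a_1$.

**Step 2: a point of the stack over the ring of $C^1$ functions.** Let $\mathcal C$ be the ring of semialgebraic $C^1$ functions on $Y$. Choose $\varphi_1,\varphi_2\in\mathcal C$ with $\varphi_1+\varphi_2=1$ and with closed supports contained in $U_1,U_2$ respectively. Put $\varphi_0=\varphi_1\varphi_2$, and for $i=0,1,2$ put
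$$O_i=\{\varphi_i\neq0\}\subset U_i,\qquad T_i=\operatorname{Spec}\mathcal C[1/\varphi_i].$$
Then $T_1\cup T_2=\operatorname{Spec}\mathcal C$ and $T_1\cap T_2=T_0$.

The ring $\mathcal C[1/\varphi_i]$ embeds in the ring of functions on $O_i$. It contains $a|_{O_i}$ for every $a\in A_i$, because $\varphi_ia$, extended by zero, belongs to $\mathcal C$. Restriction therefore defines morphisms $r_i:T_i\to V_i$, with $r_i|_{T_0}=a_ir_0$ for $i=1,2$.

Glue $j_1r_1$ and $j_2r_2$ along $r_0^*\alpha$ to obtain a morphism $\operatorname{Spec}\mathcal C\to\mathcal Y$. With only two open sets there is no cocycle condition to check. By Lemma 4, this morphism factors as
$$\operatorname{Spec}\mathcal C\xrightarrow{\ \eta\ }W\xrightarrow{\ H\ }\mathcal Y,$$
with $W$ smooth and affine.

Evaluation at a point of $Y$ is a real point of $\operatorname{Spec}\mathcal C$. So $\eta$ induces a map $s:Y\to W(\mathbb R)$. Its coordinates belong to $\mathcal C$, so it is semialgebraic and $C^1$.

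We may replace $W$ by $W\times\mathbb A^l$ and append any $l$ elements of $\mathcal C$ as coordinates of $\eta$. Using (F2), we can thus arrange that $s$ is a topological embedding and that some coordinate $t$ on $W$ satisfies $t\circ s=\varphi_1-\varphi_2$.

**Step 3: a Nash left inverse of $s$.** For $i=0,1,2$, put $P_i=W\times_{\mathcal Y}V_i$. This is a quasi-affine scheme of finite type, étale over $W$. The maps $a_i$ induce $W$-morphisms $b_i:P_0\to P_i$ for $i=1,2$, where $b_2$ uses $\alpha$.

Step 2 provides isomorphisms $\beta_i:H\eta|_{T_i}\cong j_ir_i$ for $i=1,2$, which differ on $T_0$ by $r_0^*\alpha$. Put $\beta_0=\beta_1|_{T_0}$. The triples $(\eta,r_i,\beta_i)$ define morphisms $\sigma_i:T_i\to P_i$, and
$$b_i\sigma_0=\sigma_i|_{T_0}\qquad(i=1,2).$$
Evaluating at points gives continuous semialgebraic maps $\sigma_i:O_i\to P_i(\mathbb R)$ lifting $s$.

The map $P_i(\mathbb R)\to W(\mathbb R)$ is a local Nash diffeomorphism. On $\sigma_i(O_i)$ it is an embedding, with inverse $\sigma_i s^{-1}$. By Lemma 1(a), it has a Nash section $\gamma_i$ over an open semialgebraic neighbourhood $\Omega_i$ of $s(O_i)$, with $\gamma_is=\sigma_i$ on $O_i$.

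Let $p_i:\Omega_i\to V_i(\mathbb R)$ be $\gamma_i$ followed by the projection to $V_i$. Then $p_is(y)=y$ for $y\in O_i$. Shrink $\Omega_i$ so that $p_i(\Omega_i)\subset U_i$, and regard $p_i$ as a Nash map to $Y$.

For $i=1,2$, the sections $b_i\gamma_0$ and $\gamma_i$ agree on $s(O_0)$. Their agreement locus is semialgebraic, and it is open because they are sections of a local homeomorphism. So we may shrink $\Omega_0$ until $\Omega_0\subset\Omega_1\cap\Omega_2$ and $p_1=p_0=p_2$ on $\Omega_0$.

The sets $N_1=\Omega_1\cap\{t>0\}$ and $N_2=\Omega_2\cap\{t<0\}$ are disjoint. They contain $s(O_1\setminus O_2)$ and $s(O_2\setminus O_1)$ respectively. Hence $p_1|_{N_1}$, $p_0$ and $p_2|_{N_2}$ glue to a Nash map
$$p:\Omega=N_1\cup\Omega_0\cup N_2\to Y,\qquad p\circ s=\mathrm{id}_Y.$$
Replace $\Omega$ by its connected component containing $s(Y)$. It is an affine Nash manifold.

**Step 4: approximation.** By (F2), choose an affine Nash manifold $M$ and a semialgebraic $C^1$ diffeomorphism $\theta:M\to Y$. Then $(\theta^{-1}p)\circ(s\theta)=\mathrm{id}_M$.

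By (F3), there is a Nash map $g:M\to\Omega$ so close to $s\theta$ that $\theta^{-1}pg$ is a diffeomorphism. Thus $pg:M\to Y$ is both a Nash map and a $C^1$ diffeomorphism. It is therefore a Nash diffeomorphism, and $Y$ is affine. ∎

## 4. Proof of Theorem B

The quotient $Y=X/R$ is a Nash manifold by [ACGR], or by Theorem C. A meromorphic function on $X$ is *invariant* if its two pullbacks to $R$ agree. In product coordinates for $\pi$, such a function is independent of the fibre variables, and the resulting local functions on $Y$ glue. So the invariant Nash meromorphic functions are exactly the pullbacks of those on $Y$. The first assertion now follows from Theorem A.

Write $X_y=\pi^{-1}(y)$. In each of the three listed cases the following condition holds.

> $(*)$ Every point of $Y$ has an open neighbourhood $U$, a dense open subset $U'\subset U$, and a compact set $K\subset X$ such that $K$ meets every connected component of $X_y$ for all $y\in U'$.

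In case 1, take for $K$ the image of a closed ball under a local section. In case 2, take the preimage of a closed ball. In case 3, use a local trivialization and take the product of a closed ball with a finite set meeting every component of the fibre. For a free proper action, $\pi$ is a principal bundle, so case 3 applies.

It remains to prove the following proposition. As in the construction of Hilbert schemes, we record each fibre by its equations of bounded degree.

**Proposition 5.** *Let $\pi:X\to Y$ be a surjective Nash submersion satisfying $(*)$. If $X$ is affine, then so is $Y$.*

*Proof.* Assume that $Y$ is connected of dimension $q\ge1$, that $X\subset\mathbb R^n$, and that the fibres have dimension $d$.

*A degree bound.* Let $J$ be a set of $d+1$ coordinates. The projections of the $X_y$ to $\mathbb R^J$ form a semialgebraic family of sets with empty interior. Over each chart of $Y$, describe this family by sign conditions on finitely many polynomials $h_\nu(y,x_J)$. For fixed $y$, the product of those $h_\nu(y,\cdot)$ that are not identically zero vanishes on the projection of $X_y$. Otherwise that projection would have an interior point.

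Hence there is $e$ such that, for all $y$ and $J$, some nonzero polynomial of degree at most $e$ in the variables $x_J$ vanishes on $X_y$.

Let $E$ be the space of polynomials on $\mathbb R^n$ of degree at most $e$. Let $I_y\subset E$ consist of those vanishing on $X_y$, and let $L_y\subset E^*$ be the annihilator of $I_y$. Each projection of the real zero set $Z(I_y)$ to $d+1$ coordinates has empty interior. Therefore
$$\dim Z(I_y)\le d. \tag{2}$$

*Meromorphic dependence on $y$.* Fix $y_0\in Y$ and take $U,U',K$ from $(*)$. Cover $K\cap X_{y_0}$ by finitely many Nash product charts $\psi_i:U_i\times B_i\to X$. Here $y_0\in U_i$, each $B_i\subset\mathbb R^d$ is an open ball, and $\pi\psi_i(y,b)=y$.

The part of $K$ outside these charts is compact, and its image misses $y_0$. So we can shrink $U$ to a connected open semialgebraic set with
$$U\subset\bigcap_iU_i,\qquad K\cap\pi^{-1}(U)\subset\bigcup_i\psi_i(U\times B_i).$$
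Replace $U'$ by its intersection with the new $U$.

Let $\Sigma$ be the family of Nash sections $y\mapsto\psi_i(y,b)$ over $U$, for all $i$ and $b\in B_i$. For $y\in U'$, their values fill an open subset of $X_y$ that meets every component. By the identity principle, $L_y$ is spanned by the evaluation functionals $\mathrm{ev}_{\sigma(y)}$ with $\sigma\in\Sigma$.

Let $r$ be the largest dimension of the span of these functionals as $y$ ranges over $U$. Choose $\sigma_1,\dots,\sigma_r\in\Sigma$ such that the Nash map
$$\omega_U:U\to\Lambda^rE^*,\qquad \omega_U(y)=\mathrm{ev}_{\sigma_1(y)}\wedge\dots\wedge\mathrm{ev}_{\sigma_r(y)},$$
is not identically zero. On the dense open set $U'\cap\{\omega_U\ne0\}$, we have $\dim L_y=r$, and $\omega_U(y)$ is a Plücker vector of $L_y$.

Overlapping neighbourhoods therefore give the same $r$, and their maps $\omega_U$ are proportional on a dense open subset of the overlap. Since $Y$ is connected, $r$ is the same everywhere, and a Plücker coordinate that is not identically zero on one $U$ is not identically zero on any. Dividing by such a coordinate gives global Nash meromorphic functions $g=(g_1,\dots,g_N)$ on $Y$.

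*Independence.* Choose a nonempty open set on which $g$ is analytic, has constant rank, and determines $L_y$. If the rank were less than $q$, then $g$, and hence $I_y$, would be constant along a Nash arc $\gamma$. The set $\pi^{-1}(\gamma)$, of dimension $d+1$, would then lie in a single $Z(I_y)$. This contradicts (2).

So $q$ of the $g_i$ have independent differentials at some point, and they are algebraically independent. Theorem A shows that $Y$ is affine. ∎

## 5. Proof of Theorem C

By (F1), $Y=X/R$ is a Hausdorff $C^k$ manifold. A *transversal* is a definable $C^k$ map $g:D\to X$, with $D$ a definable $C^k$ submanifold of a Euclidean space, such that $\pi g$ is a local diffeomorphism. Its saturation $\pi^{-1}\pi g(D)$ is open and definable.

**Finitely many saturations cover $X$.** By definable choice, $R$ has a definable set of representatives. So it suffices to cover any definable $A\subset X$ on which $\pi$ is injective. By induction on $\dim A$, it suffices to cover a dense subset of $A$, since the uncovered part then has smaller dimension.

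*Case (i).* We may assume that $A$ is a $j$-dimensional $C^k$ cell inside a chart, which we identify with an open subset of $\mathbb R^n$. By injectivity and the constant rank theorem, $\pi|_A$ is an immersion on a dense open subset of $A$. In particular, $j\le q$.

For each coordinate subspace $L\subset\mathbb R^n$ of dimension $q-j$, define $g_L(a,v)=a+v$ on $A\times L$. Let $D_L$ be the open set where $g_L$ takes values in the chart and $\pi g_L$ is a local diffeomorphism. It is definable, since the second condition says that the image of $dg_L$ is complementary to the tangent space of the class. So $g_L|_{D_L}$ is a transversal. If $\pi|_A$ is an immersion at $a$, then $(a,0)\in D_L$ for some $L$. Thus these finitely many transversals cover a dense subset of $A$.

*Case (ii).* Here we use the normal slices of [ACGR]. For $p\in\mathbb R^n$, let $D_p$ be the definable set of $x\in X$ that are nondegenerate critical points of $h=|\,\cdot-p|^2$ on their own class. In product coordinates $(y,b)$ for $\pi$, it is given by $\partial_bh=0$ and $\det\partial_b^2h\neq0$. By the implicit function theorem, $D_p\hookrightarrow X$ is a transversal.

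Each class is closed in $\mathbb R^n$, so $h$ attains a minimum on it. For a fixed class and almost every $p$, all critical points of $h$ on that class are nondegenerate. This is Sard's theorem for the map $(x,v)\mapsto x+v$ on its normal bundle. Choose $p$ with this property for the classes of all points in a countable dense subset of $A$. The saturation of $D_p$ then contains that subset.

**The atlas.** Apply Lemma 1(b) to $\pi g$ for each of the finitely many transversals $g:D\to X$. Apply it also to the coordinate projections $D\to\mathbb R^q$, on the open sets where they are local diffeomorphisms. We obtain finitely many transversals $g_i:D_i\to X$, with $D_i\subset\mathbb R^q$ open, such that the maps $\pi g_i$ are open embeddings covering $Y$.

The transition maps are $C^k$. They are definable, because their graphs are the sets $\{(u,v):(g_i(u),g_j(v))\in R\}$. Similarly, $\pi$ is definable. An invariant definable $C^k$ map $F$ descends to $Y$, where in the $i$-th chart it equals $Fg_i$. This proves the universal property. Finally, $R$ and $X\times_YX$ are the same submanifold of $X\times X$.

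**Reduction to $q+1$ charts.** We use the standard colouring of simplices by dimension. The definable space $Y$ is locally compact and Hausdorff, hence regular. By Robson's embedding theorem [vdD, Chapter 10], it is definably homeomorphic to a definable subset of a Euclidean space.

Triangulate $Y$ compatibly with the charts. Then $Y$ is a union of open simplices $\sigma$ of a finite complex, each contained in a chart. Let $N_\sigma$ be the intersection of that chart with the open star of the barycentre of $\sigma$ in the barycentric subdivision. Then $\sigma\subset N_\sigma$, and $N_\sigma\cap N_\tau=\emptyset$ for distinct simplices of equal dimension.

For $0\le j\le q$, put $Y_j=\bigsqcup_{\dim\sigma=j}N_\sigma$. The sections over the $N_\sigma$ combine into a section over $Y_j$. Mapping the $N_\sigma$ into disjoint cubes makes $Y_j$ a chart.

**Optimality.** Consider the antipodal relation on $S^q$. Suppose $m$ open sets with continuous sections cover $\mathbb{RP}^q$. A subordinate partition of unity, with signs given by the sections, defines an odd map $S^q\to\mathbb R^m\setminus\{0\}$. The Borsuk–Ulam theorem gives $m\ge q+1$. ∎

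## 6. Proof of Theorem D

By (F1), $Y=X/R$ is a possibly non-Hausdorff analytic manifold.

**Part 1.** If $R$ is regular, it is closed on the preimage of each chart, since charts are Hausdorff. Conversely, suppose that $R$ is closed on each member $X_i$ of a finite open semialgebraic cover. Theorem C, for the semialgebraic structure and $k=\omega$, covers each open set $\pi(X_i)$ by finitely many charts given by transversals. As in Section 5, all transition maps and $\pi$ are Nash.

**Part 2.** If $q=0$, the classes are unions of components of $X$, so $Y$ is finite. Let $q=1$. The constant rank argument of Section 5 shows that a semialgebraic set of representatives is a finite union of points and Nash arcs on which $\pi$ is an injective immersion. Replace each point by a short transverse arc through it. These arcs give a finite Nash atlas.

**Part 3.** Use coordinates $(x,y,z)\in\mathbb R\times\mathbb R\times\mathbb R^{q-2}$. On $\{y\ne0\}$, consider the Nash involution
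$$\tau(x,y,z)=(x+\operatorname{sgn}y,\,-y,\,z).$$
Let $R$ be the union of the diagonal and the graph of $\tau$. The closure of this graph misses the diagonal. So $R$ is a Nash submanifold and an étale equivalence relation, with classes of at most two points.

Suppose that $h:\mathbb R^q\to Q$ is a coequalizer among possibly non-Hausdorff Nash manifolds. For $\varepsilon>0$, the invariant functions $y^2$ and $1/(y^2+\varepsilon)$ factor as $u\circ h$ and $v_\varepsilon\circ h$. Uniqueness of factorization gives $v_\varepsilon\cdot(u+\varepsilon)=1$ on $Q$. Since this holds for all $\varepsilon>0$, we have $u\ge0$. Hence $du=0$ at every point $h(x,0,0)$.

The atlas of $Q$ is finite and $h$ is semialgebraic. So a single chart contains $h(x,0,0)$ for all large $x$. In that chart put $w(x)=\partial_yh(x,0,0)$. The identity $h(x,y,0)=h(x+1,-y,0)$ for $y>0$ gives
$$w(x+1)=-w(x)$$
for large $x$. Each coordinate of $w$ is semialgebraic, so it eventually has constant sign. Therefore $w(x)=0$ for large $x$.

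For such $x$ we have $h(x,y,0)-h(x,0,0)=O(y^2)$. Since $u$ and $du$ vanish at $h(x,0,0)$, it follows that
$$y^2=u(h(x,y,0))=O(y^4)\qquad(y\to0),$$
a contradiction. ∎
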